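\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[all]{xy}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{const}[defi]{Construction}
\newtheorem{expl}[defi]{Example}
\theoremstyle{plain}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lmm}[defi]{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Bimod}{\mathrm{Bimod}}
\newcommand{\Ibimod}{\mathrm{Ibimod}}
\newcommand{\RMod}{\mathrm{RMod}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cosk}{\mathrm{cosk}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Ass}{\mathrm{Ass}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
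\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\pp}{\mathbin{\square}}

\begin{document}

\title{Model category structures for (infinitesimal) bimodules over arbitrary topological operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ducoulombier, Fresse and Turchin developed the projective and Reedy homotopy theories of bimodules and infinitesimal bimodules under cofibrancy assumptions on the acting operads. We replace these assumptions by necessary and sufficient conditions. We extend the Reedy model structure to non-reduced operads and determine exactly when it exists. We give exact criteria for left properness and for the extension/restriction adjunctions to be Quillen equivalences. Bimodules with a cofibrant left-acting operad, and infinitesimal bimodules over any operad, form proper model categories. For bimodules over the little discs and Fulton--MacPherson operads of dimension at least two, left properness fails.
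\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

In this paper, we determine the range of validity of the main results of Ducoulombier, Fresse and Turchin~\cite{DFT} on $(P\text{-}Q)$-bimodules and on infinitesimal bimodules over an operad $O$, in topological spaces. Their theory underlies the delooping theorems of manifold calculus~\cite{DT}. They construct projective model structures for all operads, and Reedy model structures when $Q$ and $O$ are reduced and well-pointed. They prove that bimodules are left proper relative to a class of componentwise cofibrant objects when $P$ is projectively or Reedy cofibrant and $Q$ is componentwise cofibrant, and that infinitesimal bimodules are left proper when $O$ is componentwise cofibrant. They also show that weak equivalences of operads induce Quillen equivalences, provided that the operads $P$ are $\Sigma$-cofibrant and the operads $Q$, $O$ are componentwise cofibrant. It turns out that no cofibrancy of $Q$ or $O$ is needed in positive arities, and that the remaining obstructions can be read off in arity zero.

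The Reedy structure goes back to Fresse's work on reduced operads~\cite{Fr2}. Its matching objects record the compositions with the unique operation of arity zero. For a general operad $Q$, we record instead the compositions with all points of $Q(0)$, so that the matching object of $M$ is assembled from the spaces $\Map(Q(0)^{n-k},M(k))$, $k<n$. This is in the spirit of enriched and generalized Reedy categories~\cite{An,BM3}. The difficulty is that $\Map(Q(0),-)$ need not preserve acyclic fibrations. Cofibrancy of $Q(0)$ removes this difficulty but is not necessary, because the unary operations can be used to deform lifting problems. The exact condition is the following one:
\begin{equation}\label{star}\tag{$\star$}
\parbox{0.82\textwidth}{\it There is a point $\theta\in Q(1)$, in the path component of the unit, such that the map $Q(0)\to Q(0)$, $c\mapsto\theta\circ_1 c$, factors through a cofibrant space.}
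\end{equation}

Left properness for algebras over a cofibrant operad has been studied by Spitzweck~\cite{Sp}, Fresse~\cite[Section~17.4]{Fr1}, Muro~\cite{Mu} and, most recently, Carmona~\cite[Section~4.3]{Ca}. Like the theorem of Hackney, Robertson and Yau for operads~\cite{HRY}, these results are relative to objects which are cofibrant in the base category. Absolute results are known for cofibrant simplicial theories~\cite{Re} and for tame polynomial monads~\cite{BB}. Rezk~\cite{Re} observed that left properness of simplicial algebras can be tested on coproducts with free algebras, and Pavlov and Scholbach~\cite{PS} showed that a change of operads can be tested on free algebras. We use both principles. Our contribution on these two questions is to solve the resulting tests for bimodules, with no condition on the spaces involved.

We write $\Sigma\Bimod_{P\,;\,Q}$ and $\Sigma\Ibimod_O$ for the projective model categories, and $\Lambda\Bimod_{P\,;\,Q}$ and $\Lambda\Ibimod_O$ for the Reedy ones. In the following list of results, operads are arbitrary unless otherwise stated.

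\begin{itemize}[leftmargin=12pt,itemsep=5pt]
\item[$\blacktriangleright$] Sections~\ref{ss:cof}--\ref{ss:connection} and~\ref{s:ibimod}: The Reedy model category $\Lambda\Bimod_{P\,;\,Q}$ (respectively, $\Lambda\Ibimod_O$) exists \emph{if and only if} $Q$ (respectively, $O$) satisfies~\eqref{star}. This covers all reduced operads, well-pointed or not. Its cofibrations are detected by forgetting the right action of the arity zero operations. It has an explicit fibrant coresolution, and it has the same derived mapping spaces and the same properness properties as the projective model category.

\item[$\blacktriangleright$] Sections~\ref{ss:proper} and~\ref{s:ibimod}: The category $\Sigma\Ibimod_O$ is always proper. The category $\Sigma\Bimod_{P\,;\,Q}$ is left proper \emph{if and only if}, for each $m\geq0$, the coproduct with the free algebra on $Q(0)^m$ preserves weak equivalences of $P$-algebras. When $Q(0)$ has the homotopy type of a CW-complex, this means that $P$-algebras are left proper.

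\item[$\blacktriangleright$] Sections~\ref{ss:proper}, \ref{ss:reedyproper} and~\ref{ss:reduced}: If $P$ is projectively cofibrant, then $\Sigma\Bimod_{P\,;\,Q}$ is left proper. If $P$ is Reedy cofibrant and $Q$ is reduced, then the category of reduced bimodules is left proper. In the second statement one cannot pass to all bimodules, as the Fulton--MacPherson operads show. In both statements $\Sigma$-cofibrancy of $P$ is not enough: for the little $d$-discs operad, left properness holds if and only if $d=1$.

\item[$\blacktriangleright$] Sections~\ref{ss:ext}, \ref{ss:reduced} and~\ref{s:ibimod}: For infinitesimal bimodules, for reduced bimodules, and for bimodules whose left-acting operads are $\Sigma$-free, maps of operads induce a Quillen equivalence \emph{if and only if} they are weak equivalences. For general bimodules, one needs exactly one further condition, on the free algebras generated by sums of powers of $Q(0)$.
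\end{itemize}

\vspace{5pt}
\noindent\textbf{Organization of the paper:} The first section collects the tools we need on colored operads, right modules and cofibrant operads. These are variants of known statements. The second section treats the projective model category of bimodules. In the third section we construct the Reedy model category, prove the existence criterion, and apply Reedy cofibrations to left properness. The fourth section deals with infinitesimal bimodules and the fifth with truncations. Three point-set lemmas are placed in an appendix.

\vspace{5pt}
\noindent\textbf{Notation:} As in~\cite{DFT}, spaces are $k$-spaces, with no separation axiom, and carry the Quillen model structure. Its generating maps are $i_k\colon S^{k-1}\to D^k$ and $j_k\colon D^k\to D^k\times[0,1]$, $k\geq0$. Pushout-products are denoted by $\pp$. An \emph{NDR inclusion} is a closed Hurewicz cofibration. This class contains the cofibrations and is stable under pushouts, products with a space and pushout-products~\cite{St}. A \emph{summand} of a space, or of a map, is a term in a decomposition as a disjoint union. We often use that a summand of a weak equivalence is one, and that $f$ is a weak equivalence if $f\times g$ is one and $g$ has non-empty source.

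We index $\Sigma$-sequences by finite sets, with $[n]=\{1,\dots,n\}$, and we put
$$
(X\otimes Y)(B)=\coprod_{S\subset B}X(S)\times Y(B\setminus S),\qquad P\circ X=\coprod_{n\geq0}P(n)\times_{\Sigma_n}X^{\otimes n}.
$$
A space $Z$ is viewed as a $\Sigma$-sequence concentrated in arity zero, so that $P\circ Z$ is the free $P$-algebra on $Z$. An operad or a bimodule is \emph{reduced} if it is a point in arity zero. The operad $Q_{>0}$ is $Q$ with its arity zero component removed. A reduced operad $P$ is \emph{Reedy cofibrant} if $P_{>0}$ is projectively cofibrant. Weak equivalences are always componentwise. A model category is \emph{left proper relative to} a class of objects if weak equivalences between these objects are preserved by pushouts along cofibrations.

\section{Model category structures for algebras and right modules}

\subsection{Cell attachments for algebras over a colored operad}\label{ss:cells}

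Let $\cD$ be a colored operad in spaces. We denote by $\cF_c(Z)$ the free $\cD$-algebra on a space $Z$ of color $c$, and by $\cF(S)$ the free algebra on a colored set $S$. A \emph{cell attachment of color $c$} is a pushout of a map $\cF_c(i_k)$.

\vspace{5pt}
\noindent\textit{$\bullet$ The standard filtration.} For an algebra $A$, let $E_n(A)=\cD_A(c,\dots,c\,;-)$ be the part of its enveloping operad with $n$ inputs of color $c$. One has
\begin{equation}\label{eq:env}
A\sqcup\cF_c(Z)=\coprod_{n\geq0}E_n(A)\times_{\Sigma_n}Z^n.
\end{equation}
More generally, a pushout $A\to A'$ of $\cF_c(u)$ is, in each color, the composite of a sequence whose $n$-th map is a pushout of $E_n(A)\times_{\Sigma_n}u^{\pp n}$. This filtration is natural in $\cD$, $A$ and the attaching map, and it exists in any cocomplete closed symmetric monoidal base category; see \cite[Section~12]{EM} and \cite[Section~5]{PS}.

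By a \emph{Young subgroup} of $\Sigma_n$ we mean the stabilizer of a point of $[n]^n$.

\begin{lmm}\label{l:cells}
A cell attachment $A\to A'$ of color $c$ is, in each color, a countable composite of pushouts of maps $(E_n(A)/H)\times i_j$, where $H$ is a Young subgroup. This decomposition is natural in $\cD$, $A$ and the attaching map. Each $E_n(A)/H$ is a natural summand of $A\sqcup\cF_c([n])$.
\end{lmm}

\begin{proof}
The map $i_k^{\pp n}$ is the realization of the equivariant inclusion of a simplicial subset in $(\Delta^k)^n$. The stabilizers of simplices are Young subgroups, so this map is a finite composite of pushouts of maps $(\Sigma_n/H)\times i_j$. Now apply $E_n(A)\times_{\Sigma_n}-$. The last assertion follows from~\eqref{eq:env}.
\end{proof}

Filtered colimits of algebras are computed componentwise, so relative cell complexes are componentwise closed inclusions. Any algebra $A$ is small relative to such maps. Indeed, a map from $A$ to a colimit of large enough cofinality factors through a stage as a map of sets, and this stage is a subalgebra with the subspace topology. Hence the small object argument applies. With the path objects $\Map([0,1],A)$, it yields the projective model structure on $\Alg_\cD$ \cite[Theorem~2.1]{BM2}. Its fibrations are componentwise. All objects are fibrant, so it is right proper.

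\vspace{5pt}
\noindent\textit{$\bullet$ Robust maps.} Let $\phi\colon\cD\to\cD'$ be a map of operads which is the identity on colors, with extension functor $\phi_!$ and restriction functor $\phi^*$. Let $\cN$ be a set of colors. We call a map $A\to\phi^*A'$ \emph{$\cN$-robust} if
$$
A\sqcup\cF(S)\longrightarrow\phi^*\big(A'\sqcup\cF'(S)\big)
$$
is a weak equivalence for every finite, possibly empty, set $S$ with colors in $\cN$. We say \emph{robust} if $\cN$ contains all colors.

\begin{pro}\label{p:robust}
Let $A\to\phi^*A'$ be $\cN$-robust, and let $A\to A_1$ be a retract under $A$ of a relative cell complex whose cells have colors in $\cN$. Put $A_1'=A'\sqcup_{\phi_!A}\phi_!A_1$. Then $A_1\to\phi^*A_1'$ is $\cN$-robust.
\end{pro}

\begin{proof}
Suppose first that there is a single cell. Then $A_1\sqcup\cF(S)$ and $A_1'\sqcup\cF'(S)$ are obtained by attaching this cell to $A\sqcup\cF(S)$ and $A'\sqcup\cF'(S)$. The map between the latter algebras is $\cN$-robust, so it induces weak equivalences on all the spaces $E_n(-)/H$. Lemmas~\ref{l:cells} and~\ref{l:glue} give the result. For a cell complex we use transfinite induction. At a limit ordinal, we refine both sequences by Lemma~\ref{l:cells} and apply Lemma~\ref{l:glue}(b). Finally, robustness passes to retracts.
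\end{proof}

The next statement is the form in which we use the principles of Rezk~\cite{Re} and Pavlov--Scholbach~\cite{PS}.

\begin{cor}\label{c:tests}
(a) A weak equivalence of $\cD$-algebras is preserved by all pushouts along cofibrations if and only if it is robust.

(b) The adjunction $(\phi_!,\phi^*)$ is a Quillen equivalence if and only if $\cF(S)\to\phi^*\cF'(S)$ is a weak equivalence for every finite colored set $S$.
\end{cor}

\begin{proof}
Since $\phi^*$ creates weak equivalences, the adjunction is a Quillen equivalence if and only if its unit is a weak equivalence on cofibrant objects. Both conditions are therefore necessary. For sufficiency, apply Proposition~\ref{p:robust} with $\phi=id$ in case (a), and with $A$, $A'$ initial in case (b).
\end{proof}

\begin{lmm}\label{l:indep}
Let two model structures on a category have the same weak equivalences. A weak equivalence is preserved by pushouts along cofibrations (respectively, by pullbacks along fibrations) in one of them if and only if it is so in the other.
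\end{lmm}

\begin{proof}
By \cite[Section~2]{Re}, all pushouts of $f\colon X\to Y$ along cofibrations are weak equivalences if and only if precomposition with $f$ is a right Quillen equivalence from objects under $Y$ to objects under $X$. This functor preserves all weak equivalences. So the condition says that it induces an equivalence of localizations, which involves the weak equivalences only. The other case is dual.
\end{proof}

\subsection{Right modules and bimodules}\label{ss:modules}

We recall some facts from~\cite{Fr1}. Right modules over an operad $Q$ are continuous contravariant functors on the category $\cA_Q$ whose objects are finite sets and whose morphism spaces are
$$
\cA_Q(T,B)=\coprod_{\alpha\colon T\to B}\ \prod_{b\in B}Q(\alpha^{-1}(b)).
$$
The free module on a generator of arity $B$ is $F_B=\cA_Q(-,B)=Q^{\otimes B}$. We write $F_m$ for $F_{[m]}$. The category $\RMod_Q$ is closed symmetric monoidal under $\otimes$, and its colimits are componentwise. A $(P\text{-}Q)$-bimodule is a $P$-algebra in $\RMod_Q$. Hence colimits of bimodules are computed in left $P$-modules, and the free bimodule on a right module $X$ is $P\circ X$. Bimodules are also the algebras over an $\NN$-colored operad \cite[Section~2.1.1]{DFT}, so Section~\ref{ss:cells} applies to $\Sigma\Bimod_{P\,;\,Q}$. The free objects on finite colored sets are the bimodules $P\circ(F_{m_1}\sqcup\dots\sqcup F_{m_l})$.

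For a left $P$-module $M$, the functor $-\circ_PM$ on right $P$-modules preserves colimits, products with spaces and tensor products, and it sends $P$ to $M$. For a finite set $S$, the \emph{shifted} right $P$-module $P[S]$ is defined by $P[S](T)=P(S\sqcup T)$. We write $P[n]$ when $S=[n]$. The enveloping operad of $M$ is $P_M(S)=P[S]\circ_PM$. One has $P_M(0)=M$ and
\begin{equation}\label{eq:coprod}
M\sqcup P\circ X=\coprod_{n\geq0}P_M(n)\otimes_{\Sigma_n}X^{\otimes n}.
\end{equation}

\subsection{Properties of cofibrant operads}

The following proposition belongs to the circle of results on enveloping operads of cofibrant operads in \cite[Section~17.4]{Fr1} and \cite[Section~3]{Ca}. We give a direct proof of the form we need.

\begin{pro}\label{p:shift}
Let $P$ be a projectively cofibrant operad and $n\geq1$. As a right $P$-module with an action of $\Sigma_n$, the object $P[n]$ is a retract of a cell complex built from the maps $\Sigma_n\times F_m\times i_k$.
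\end{pro}

\begin{proof}
\textbf{A resolution of the shifted modules.} Consider operads $W$ in $(\RMod_P,\otimes)$ which are empty in arity zero. We write $W(S;T)$ for the component of arity $T$ of the module $W(S)$, $\circ_s$ for the operadic compositions and $\circ^t$ for the right action. The modules $P[S]$, $S\neq\emptyset$, form such an operad $P[\bullet]$. These structures are algebras over a colored operad in spaces, so there is a componentwise acyclic Serre fibration $W'\to P[\bullet]$ with $W'$ a cell complex.

Each $W'(S)$ is projectively cofibrant in $\RMod_P$. This is clear for the initial operad. If $V\to V'$ attaches the cell $u=F_m\times i_k$ in arity $r\geq1$, then the standard filtration, taken in $\RMod_P$, writes $V(S)\to V'(S)$ as a composite of pushouts of the maps
$$
\Big(\coprod_\tau\bigotimes_vV(\mathrm{in}(v))\Big)\otimes_{\Sigma_j}u^{\pp j}
$$
(compare \cite[Section~5]{BM1}). Here $\tau$ runs over the isomorphism classes of trees with leaves labelled by $S$ in which vertices $v$, of positive arity, alternate with $j$ numbered vertices having $r$ ordered inputs. The root and the leaves are attached to vertices of the first kind. A tree with labelled leaves and no vertex of arity zero has no non-trivial automorphism. Hence $\Sigma_j$ permutes the summands freely, and the above map is a coproduct of maps $(\bigotimes_vV(\mathrm{in}(v)))\otimes u^{\pp j}$. As $F_a\otimes F_b=F_{a+b}$, these are cofibrations if the components of $V$ are cofibrant. The claim follows by induction.

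Let $E$ be an operad whose components are contractible free $\Sigma_n$-CW-complexes, and put $W(S)=W'(S)\times E(S)$. The map $\rho\colon W\to P[\bullet]$ is again a componentwise acyclic fibration. The cells of $E(n)$ build $W(n)$ from the maps $\Sigma_n\times W'(n)\times i_k$, on which the diagonal action is isomorphic to the action on the first factor. So $W(n)$ is a retract of a cell complex of the required kind, and it remains to split $\rho$.

\vspace{5pt}
\noindent\textbf{Construction of a section.} Let $\tilde P(B)$ be the space of families $x=(p,\{w_S\})$, where $p\in P(B)$, the index $S$ runs over the non-empty subsets of $B$, and $w_S\in W(S;B\setminus S)$ satisfies $\rho(w_S)=p$. Let $x'=(p',\{w'_S\})\in\tilde P(B')$ and $b\in B$. We define $x\circ_bx'$ to lie over $p\circ_bp'$. Its component indexed by $S_1\sqcup S_2$, with $S_1\subset B\setminus\{b\}$ and $S_2\subset B'$, is
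$$
w_{S_1\cup\{b\}}\circ_bw'_{S_2}\quad\text{if }S_2\neq\emptyset,\qquad\qquad w_{S_1}\circ^bp'\quad\text{if }S_2=\emptyset.
$$
This makes $\tilde P$ an operad. Indeed, each component of an associativity relation is an associativity relation of $W$, or the $P$-linearity of a composition of $W$, or an associativity relation of the right action, according as the first formula is used twice, once or not at all. Units and equivariance are clear.

The map $\tilde P(B)\to P(B)$ is a finite fiber product of acyclic fibrations. As $P$ is cofibrant, $\tilde P\to P$ has an operadic section. Its components $P([n]\sqcup T)\to W([n];T)$ form an equivariant section of $\rho$, which is a map of right modules by the second formula.
\end{proof}

\section{The projective model category of $(P\text{-}Q)$-bimodules}

In this section and the next one, $P$ and $Q$ are arbitrary operads and $C=Q(0)$. For a polynomial $h=t^{m_1}+\dots+t^{m_l}\in\NN[t]$, we put $h(C)=C^{m_1}\sqcup\dots\sqcup C^{m_l}$. This is the arity zero component of $F_{m_1}\sqcup\dots\sqcup F_{m_l}$.

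\subsection{Reduction to arity zero}

Let $M$ be a bimodule and $X$ a right $Q$-module. In~\eqref{eq:coprod}, we separate the factors $X$ of positive arity from those of arity zero. This gives
\begin{equation}\label{eq:main}
(M\sqcup P\circ X)(B)=\coprod_{B_0,\,\pi,\,n}\Big(P_M(\pi\sqcup[n])(B_0)\times_{\Sigma_n}X(0)^n\Big)\times\prod_{b\in\pi}X(b),
\end{equation}
where $B_0\subset B$, $\pi$ is a partition of $B\setminus B_0$ into non-empty blocks, and $n\geq0$. For a $P$-algebra $A$ and a space $Z$, formula~\eqref{eq:coprod} also shows that
\begin{equation}\label{eq:summand}
P_A(\pi\sqcup[n])\times_{\Sigma_n}Z^n\quad\text{is a natural summand of}\quad A\sqcup P\circ(\pi\sqcup Z),
\end{equation}
where $\pi$ is regarded as a discrete space.

\begin{const}\label{c:fold}
For a finite set $B$, we make the space
$$
M^B=\{\infty\}\sqcup\coprod_{S\subset B}M(S)
$$
into a $P$-algebra. The element $p(x_1,\dots,x_k)$ is given by the left action on $M$ if $x_i\in M(S_i)$ with pairwise disjoint sets $S_i$, and is $\infty$ otherwise. This algebra is graded by the commutative monoid which consists of the subsets of $B$ and of an absorbing element $\infty$, the product being the union for disjoint subsets and $\infty$ otherwise. The functor $M\mapsto M^B$ preserves weak equivalences.
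\end{const}

\begin{lmm}\label{l:fold}
A map of bimodules $M\to N$ is robust provided that the maps of $P$-algebras
$$
M^B\sqcup P\circ h(C)\longrightarrow N^B\sqcup P\circ h(C)
$$
are weak equivalences for all finite sets $B$ and all $h\in\NN[t]$.
\end{lmm}

\begin{proof}
For any $\Sigma$-sequence $K$, the space $K\circ M^B$ inherits the grading, and its summand of degree $B$ is $(K\circ M)(B)$. The coequalizer defining $\circ_P$ respects degrees, so $P_M(S)(B)$ is the summand of degree $B$ of $P_{M^B}(S)$. Take $X=F_{m_1}\sqcup\dots\sqcup F_{m_l}$. By~\eqref{eq:summand}, the space in parentheses in~\eqref{eq:main} is a natural summand of $M^{B_0}\sqcup P\circ(\pi\sqcup X(0))$. As $\pi\sqcup X(0)$ has the form $h(C)$, the map $M\to N$ induces a weak equivalence on each term of~\eqref{eq:main}.
\end{proof}

\subsection{Left properness of the projective model category}\label{ss:proper}

\begin{thm}\label{t:criterion}
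The category $\Sigma\Bimod_{P\,;\,Q}$ is left proper if and only if, for each $m\geq0$, the functor $A\mapsto A\sqcup P\circ C^m$ preserves weak equivalences of $P$-algebras. If $C$ has the homotopy type of a CW-complex, this holds if and only if $\Alg_P$ is left proper.
\end{thm}

\begin{proof}
A $P$-algebra $A$ is a bimodule concentrated in arity zero. The map $A\to A\sqcup P\circ F_m$ is a cofibration of bimodules, and its target is $A\sqcup P\circ C^m$ in arity zero. So the condition is necessary. Conversely, the condition implies by iteration that each functor $-\sqcup P\circ h(C)$ preserves weak equivalences. We conclude by Lemma~\ref{l:fold} and Corollary~\ref{c:tests}(a).

By the same corollary, the condition for $m=0$ is equivalent to the left properness of $\Alg_P$. Suppose that it holds and that there is a homotopy equivalence $K\to C^m$ with $K$ cofibrant. By~\eqref{eq:coprod}, the map $A\sqcup P\circ K\to A\sqcup P\circ C^m$ is a homotopy equivalence. Since $A\to A\sqcup P\circ K$ is a cofibration, the condition holds for $m$.
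\end{proof}

We denote by $\Com$, $\Ass$ and $\cB_d$ the reduced commutative, associative and little $d$-discs operads.

\begin{thm}\label{t:proper}
If $P$ is projectively cofibrant, or is one of $\Com$, $\Ass$, $\cB_1$, then $\Sigma\Bimod_{P\,;\,Q}$ is left proper for every operad $Q$.
\end{thm}

\begin{proof}
By Theorem~\ref{t:criterion} and~\eqref{eq:coprod}, it is enough to show that
\begin{equation}\label{eq:functor}
A\longmapsto(P[n]\circ_PA)\times_{\Sigma_n}Z^n
\end{equation}
preserves weak equivalences for every $n\geq1$ and every space $Z$. If $P$ is cofibrant, Proposition~\ref{p:shift} shows that this space is, naturally in $A$, a retract of a complex built from the maps $A^m\times Z^n\times i_k$. So Lemma~\ref{l:glue} applies. For $\Com$ and $\Ass$, the module $P[n]$ is $F_1$ and $\Sigma_n\times F_{n+1}$, respectively. Then \eqref{eq:functor} is $A\times(Z^n/\Sigma_n)$ and $A^{n+1}\times Z^n$, respectively.

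In a point of $\cB_1[n](T)$, the intervals labelled by $[n]$ cut the unit interval into $2n+1$ segments, of which $n+1$ are gaps, possibly of length zero. Move the lengths of these segments linearly until they are equal, and carry the intervals labelled by $T$ along by the affine maps of the gaps. This is continuous, since a gap containing such an interval has positive length. It commutes with $\Sigma_n$ and with the right action. We obtain a deformation retraction of $\cB_1[n]$ onto $\Sigma_n\times F_{n+1}$, so \eqref{eq:functor} is naturally homotopy equivalent to $A^{n+1}\times Z^n$.
\end{proof}

\begin{thm}\label{t:discs}
Let $P=\cB_d$ with $d\geq2$, and let $Q$ be any operad. Then $\Sigma\Bimod_{P\,;\,Q}$ is not left proper, even relative to reduced componentwise cofibrant bimodules.
\end{thm}

\begin{proof}
Let $M(B)=P(1)^B$ be the space of families of possibly overlapping discs. The operad $P$ acts on the left by inserting such families in its discs. A morphism of $\cA_Q$ over $\alpha\colon T\to B$ acts by precomposition with $\alpha$. The components of $M$ are products of half-spaces. So the map from $M$ to the terminal bimodule $N$ is a weak equivalence of reduced componentwise cofibrant bimodules.

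Let $L$ be any reduced bimodule. By~\eqref{eq:main}, the space $P_L(1)(1)\times Q(1)$ is a natural summand of $(L\sqcup P\circ F_1)(2)$. The point of $L(0)$ comes from $P(0)$, so the inputs labelled by it can be removed in $P[1]\circ_PL$. This gives
$$
P_L(1)(1)=P(2)\times_{P(1)}L(1),
$$
where $P(1)$ acts on the second input. Thus relative left properness would imply that the quotient map $q\colon P(2)\to P(2)\times_{P(1)}*$ is a weak equivalence.

For $v\in S^{d-1}$, let $e(v)\in P(2)$ consist of the disc of center $0$ and radius $1/4$ and the disc of center $v/2$ and radius $1/16$. The map $e$ is a homotopy equivalence. If $|v-v'|\leq1/8$, then the second discs of $e(v)$ and $e(v')$ both lie in the disc of center $v/2$ and radius $1/8$, which avoids the first disc. Hence $qe(v)=qe(v')$. As $S^{d-1}$ is connected, $qe$ is constant, and $q$ is not a weak equivalence.
\end{proof}

\subsection{Extension/restriction adjunction for the projective model category}\label{ss:ext}

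Let $\phi_1\colon P\to P'$ and $\phi_2\colon Q\to Q'$ be maps of operads, and put $C'=Q'(0)$.

\begin{thm}\label{t:ext}
The adjunction $\phi_!\colon\Sigma\Bimod_{P\,;\,Q}\rightleftarrows\Sigma\Bimod_{P'\,;\,Q'}\colon\phi^*$ is a Quillen equivalence if and only if the following two conditions hold:
\begin{itemize}
\item[$(a)$] $\phi_2$ is a weak equivalence;
\item[$(b)$] $P\circ h(C)\to P'\circ h(C')$ is a weak equivalence for every $h\in\NN[t]$.
\end{itemize}
\end{thm}

\begin{proof}
By Corollary~\ref{c:tests}(b), we have to test the maps $P\circ X\to P'\circ X'$, where $X=\coprod_iQ^{\otimes m_i}$ and $X'=\coprod_iQ'^{\otimes m_i}$ are finite sums. For the initial bimodule, \eqref{eq:main} reads
\begin{equation}\label{eq:free}
(P\circ X)(B)=\coprod_{\pi,\,n}\Big(P(\pi\sqcup[n])\times_{\Sigma_n}X(0)^n\Big)\times\prod_{b\in\pi}X(b),
\end{equation}
with $\pi$ a partition of $B$. Condition $(a)$ gives weak equivalences on the factors $X(b)$. Condition $(b)$ and~\eqref{eq:summand} give weak equivalences on the remaining factor. Conversely, the case $B=\emptyset$ is $(b)$. For $X=Q$, the space $P(1)\times Q(B)$ is a summand of $(P\circ X)(B)$, which gives $(a)$.
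\end{proof}

We call an operad \emph{$\Sigma$-free} if each $P(n)\to P(n)/\Sigma_n$ is a principal bundle. Examples are $\Sigma$-cofibrant operads and Hausdorff operads with free symmetric group actions.

\begin{cor}\label{c:ext}
(a) If $P$ and $P'$ are $\Sigma$-free, then $(\phi_!,\phi^*)$ is a Quillen equivalence if and only if $\phi_1$ and $\phi_2$ are weak equivalences.

(b) If $C$ and $C'$ have the homotopy type of CW-complexes, then $(\phi_!,\phi^*)$ is a Quillen equivalence if and only if $\phi_2$ and the maps $P(n)/H\to P'(n)/H$, for all $n\geq0$ and all Young subgroups $H\subset\Sigma_n$, are weak equivalences.
\end{cor}

\begin{proof}
For constant polynomials, condition $(b)$ of the theorem is exactly the condition on Young subgroups, and it implies that $\phi_1$ is a weak equivalence. This proves necessity. In case (a), the weak equivalence $P(n)\times h(C)^n\to P'(n)\times h(C')^n$ is a map of principal $\Sigma_n$-bundles, so it induces a weak equivalence of bases. In case (b), the map $h(C)\to h(C')$ is a homotopy equivalence, so we may replace both spaces by one CW-complex $K$. By Corollary~\ref{c:tests}(b), $\phi_1$ induces a Quillen equivalence on algebras, and $P\circ K\to P'\circ K$ is its unit on a cofibrant object.
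\end{proof}

\begin{expl}\label{e:finite}
Condition $(b)$ of Theorem~\ref{t:ext} cannot be omitted even if $\phi_1$ is the identity. For a space $Z$, let $Q_Z$ be the operad with $Z$ in arity zero, a point in arity one, and no other operations. Let $Z$ be the finite space of the poset $\{a,b<c,d\}$. A finite poset receives a weak equivalence from its order complex~\cite{Mc}, which gives a weak equivalence $Q_{S^1}\to Q_Z$. Take $P=P'=\Com$. The space $(S^1)^2/\Sigma_2$ is a M\"obius band. In the poset $Z^2/\Sigma_2$, all elements other than $aa$ and $bb$ are $\geq ab$. The link of $aa$ is the path $cc>ac<cd>ad<dd$, and similarly for $bb$. So $Z^2/\Sigma_2$ is weakly contractible, and $(b)$ fails for $h=t$.
\end{expl}

\section{The Reedy model category of $(P\text{-}Q)$-bimodules}

\subsection{Matching objects over a non-reduced operad}\label{ss:matching}

The \emph{support} of a morphism of $\cA_Q$ is the image of its underlying map $\alpha$. The morphisms with $\alpha$ surjective form the subcategory $\cA_{Q_{>0}}$. For $S\subset B$ and $c\in C^{B\setminus S}$, let $\iota_{S,c}\colon S\to B$ be the inclusion, labelled by units over $S$ and by $c$ over $B\setminus S$. The assignment $(c,g)\mapsto\iota_{S,c}\,g$ is a homeomorphism
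\begin{equation}\label{eq:factor}
\coprod_{S\subset B}C^{B\setminus S}\times\cA_{Q_{>0}}(T,S)\cong\cA_Q(T,B).
\end{equation}

Let $\cK$ be a family of subsets of $B$ which is closed under taking subsets. Precomposition can only shrink supports, so the morphisms with support in $\cK$ form a submodule $F_\cK\subset F_B$. For a right module $X$, let $\cM_\cK X$ be the space $\Hom(F_\cK,X)$ of module maps.

\begin{lmm}\label{l:matching}
Evaluation on the morphisms $\iota_{S,c}$ identifies $\cM_\cK X$ with the space of families $x_S\in\Map(C^{B\setminus S},X(S))$, $S\in\cK$, such that
$$
\iota_{S',c'}^*\,x_S(c)=x_{S'}(c,c')\qquad\text{for all }S'\subset S,\ c\in C^{B\setminus S},\ c'\in C^{S\setminus S'}.
$$
If the members of $\cK$ have at most $s$ elements, this is also the space of maps between the restrictions of $F_\cK$ and $X$ to arities $\leq s$.
\end{lmm}

\begin{proof}
The relation is necessary because $\iota_{S,c}\,\iota_{S',c'}=\iota_{S',(c,c')}$. Given a family, we send $\iota_{S,c}\,g$ to $g^*x_S(c)$, using~\eqref{eq:factor}. Let $e$ be a further morphism and write $ge=\iota_{S',c'}\,g'$. Then $\iota_{S,c}\,ge$ is sent to $g'^*x_{S'}(c,c')=e^*g^*x_S(c)$. So we have defined a map of modules. The same computation works in arities $\leq s$.
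\end{proof}

\begin{defi}
If $\cK$ consists of all proper subsets of $B$, we write $\partial F_B=F_\cK$, and we call $\cM X(B)=\cM_\cK X$ the \emph{matching object}. A map of bimodules $f\colon X\to Y$ is a \emph{Reedy fibration} (respectively, is \emph{Reedy trivial}) if all the maps
$$
\mu_B(f)\colon X(B)\longrightarrow Y(B)\times_{\cM Y(B)}\cM X(B)
$$
are Serre fibrations (respectively, acyclic Serre fibrations). A \emph{Reedy cofibration} is a map with the left lifting property with respect to Reedy trivial maps.
\end{defi}

For $C=*$, these are the matching objects and the fibrations of \cite[Section~1.2]{DFT}. Reedy trivial maps and Reedy fibrations are characterized by the right lifting property with respect to the sets
$$
I=\big\{P\circ\big((\partial F_m\to F_m)\pp i_k\big)\big\}_{m,k\geq0}\qquad\text{and}\qquad J=\big\{P\circ\big((\partial F_m\to F_m)\pp j_k\big)\big\}_{m,k\geq0}.
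$$

\vspace{5pt}
\noindent\textit{$\bullet$ Two adjunctions.} Let $U$ be the restriction along $Q_{>0}\subset Q$, and let $T_s$ be the restriction of a right module to arities $\leq s$. Both functors are strong symmetric monoidal and have right adjoints. The right adjoints are therefore lax symmetric monoidal, and both adjunctions lift to $P$-algebras, that is, to bimodules. By~\eqref{eq:factor}, the right adjoint $R$ of $U$ is given by
\begin{equation}\label{eq:R}
RX(B)=\Hom(UF_B,X)=\prod_{S\subset B}\Map(C^{B\setminus S},X(S)).
\end{equation}
Let $\cosk_s$ be $T_s$ followed by its right adjoint. By Lemma~\ref{l:matching}, one has $\cosk_sX(B)=\cM_\cK X$, where $\cK$ consists of the subsets with at most $s$ elements. This is $X(B)$ if $|B|\leq s$, and it is $\cM X(B)$ if $|B|=s+1$. The bimodule $\cosk_{-1}X$ is terminal.

\begin{lmm}\label{l:U}
The functor $U$ sends a pushout of a map in $I$ (respectively, $J$) to a pushout of the generating cofibration (respectively, acyclic cofibration) of $\Sigma\Bimod_{P\,;\,Q_{>0}}$ with the same indices $m,k$. In particular, $I$ and $J$ permit the small object argument.
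\end{lmm}

\begin{proof}
By~\eqref{eq:factor}, the module $UF_m$ is the disjoint union of $U\partial F_m$ and of the free right $Q_{>0}$-module $F_m^{>0}$. Hence $U\big((\partial F_m\to F_m)\pp u\big)$ is a pushout of $F_m^{>0}\times u$ for every map of spaces $u$. Moreover, $U$ preserves colimits and commutes with $P\circ-$. Smallness follows from Section~\ref{ss:cells}.
\end{proof}

\subsection{Characterization of Reedy cofibrations}\label{ss:cof}

The next theorem does not require the model structure to exist, a point that we use in Section~\ref{ss:reedyproper}. The induction over coskeleta is adapted from \cite[Theorem~8.4.12]{Fr2} and \cite[Section~3.1.2]{DFT}.

\begin{thm}\label{t:cof}
For any operads $P$ and $Q$, a map of bimodules $f\colon M\to N$ is a Reedy cofibration if and only if $Uf$ is a cofibration in $\Sigma\Bimod_{P\,;\,Q_{>0}}$.
\end{thm}

\begin{proof}
Reedy cofibrations are the retracts of relative $I$-cell complexes, so one implication follows from Lemma~\ref{l:U}. Assume that $Uf$ is a cofibration, and consider a lifting problem of $f$ against a Reedy trivial map $X\to Y$. We construct compatible solutions $\ell_s\colon T_sN\to T_sX$ of the truncated problems. There is nothing to do for $s=-1$.

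By adjunction, $\ell_{s-1}$ and the given map $N\to Y$ define a map of bimodules
$$
N\longrightarrow X_{s-1}:=Y\times_{\cosk_{s-1}Y}\cosk_{s-1}X.
$$
The map $X\to X_{s-1}$ is a homeomorphism in arities $<s$ and is $\mu_{[s]}$ in arity $s$. No operation of a $(P\text{-}Q_{>0})$-bimodule lowers the arity, so there is a functor $\tau_s$ on these bimodules which replaces the components of arity $>s$ by points. In the commutative square
$$
\xymatrix@R=18pt{UM\ar[r]\ar[d]_{Uf}&\tau_sUX\ar[d]\\ UN\ar[r]&\tau_sUX_{s-1}}
$$
the right-hand map is a projective acyclic fibration. Let $\ell_s$ be the part of arity $\leq s$ of a lift. It extends $\ell_{s-1}$, solves the truncated problem, and commutes with the actions of $P$ and $Q_{>0}$. The lower triangle in arity $s$ says that it commutes with the operators $\iota_{S,c}^*$ as well. By~\eqref{eq:factor}, it is a map of truncated $(P\text{-}Q)$-bimodules. The maps $\ell_s$ together give the required lift.
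\end{proof}

\subsection{The model category structure}\label{ss:model}

\begin{thm}\label{t:reedy}
For any operads $P$ and $Q$, the following conditions are equivalent:
\begin{itemize}
\item[$(i)$] the $(P\text{-}Q)$-bimodules admit a model structure with componentwise weak equivalences whose fibrations are the Reedy fibrations;
\item[$(ii)$] they admit a model structure with componentwise weak equivalences whose cofibrations are the maps $f$ such that $Uf$ is a projective cofibration;
\item[$(iii)$] the operad $Q$ satisfies~\eqref{star}.
\end{itemize}
In that case the two structures coincide and are cofibrantly generated by $I$ and $J$. We denote this model category by $\Lambda\Bimod_{P\,;\,Q}$.
\end{thm}

\begin{lmm}\label{l:tower}
Let $f\colon X\to Y$ be a map of right $Q$-modules, and let $\pi_B\colon Y(B)\times_{\cM Y(B)}\cM X(B)\to Y(B)$ be the projection.

(a) If $Q$ satisfies~\eqref{star} and $\mu_S(f)$ is an acyclic Serre fibration for all $S\subsetneq B$, then $\pi_B$ is a weak equivalence.

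(b) If $C$ is cofibrant and $\mu_S(f)$ is a Serre fibration for all $S\subsetneq B$, then $\pi_B$ is a Serre fibration.
\end{lmm}

\begin{proof}
Put $N_\cK=Y(B)\times_{\cM_\cK Y}\cM_\cK X$. For the empty family this is $Y(B)$. Adding the proper subsets of $B$ one at a time, in order of cardinality, we write $\pi_B$ as a finite composite of maps $N_{\cK\cup\{S\}}\to N_\cK$. By Lemma~\ref{l:matching}, there is a pullback square
$$
\xymatrix@R=18pt{N_{\cK\cup\{S\}}\ar[r]\ar[d]&\Map\big(C^{B\setminus S},X(S)\big)\ar[d]^{\mu_S(f)_*}\\
N_\cK\ar[r]&\Map\big(C^{B\setminus S},Y(S)\times_{\cM Y(S)}\cM X(S)\big),}
$$
whose lower map sends $(y,x)$ to $c\mapsto\big(\iota_{S,c}^*y,\{x_{S'}(c,-)\}_{S'\subsetneq S}\big)$. This proves (b).

The monoid $\Gamma=Q(1)^{B\setminus S}\subset\cA_Q(B,B)$ acts on $F_B$ by postcomposition and preserves supports. So it acts on $N_\cK$ on the right. For $\gamma\in\Gamma$ one has $\gamma\,\iota_{S,c}=\iota_{S,\gamma c}$. Therefore the lower map is equivariant, where $\Gamma$ acts on its target through $C^{B\setminus S}$. If $\theta$ is as in~\eqref{star}, then $(\theta,\dots,\theta)$ lies in the path component of the unit of $\Gamma$, and its action on $C^{B\setminus S}$ factors through a cofibrant space. Now (a) follows from Lemma~\ref{l:deform}.
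\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reedy}]
\textbf{The condition is sufficient.} Assume~\eqref{star}, and let $f$ be a Reedy fibration. If $\mu_S(f)$ is acyclic for all $S\subsetneq B$, then Lemma~\ref{l:tower}(a) shows that $\mu_B(f)$ is acyclic if and only if $f$ is a weak equivalence in arity $B$. By induction on the arity, the Reedy trivial maps are exactly the Reedy fibrations which are weak equivalences. By Lemma~\ref{l:U}, relative $J$-cell complexes are weak equivalences and the small object argument applies. The recognition theorem \cite[Theorem~2.1.19]{Ho} gives a model structure generated by $I$ and $J$. It satisfies $(i)$, and it satisfies $(ii)$ by Theorem~\ref{t:cof}.

\vspace{5pt}
\noindent\textbf{A family of Reedy trivial maps.} For a space $Z$, let $\hat Z=\{1\}\sqcup Z\sqcup\{\infty\}$ be the commutative monoid in which any product of two elements other than $1$ is $\infty$. We regard it as a $P$-algebra through $P\to\Com$, hence as a bimodule concentrated in arity zero. Put
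$$
K(Z)=\cosk_0\hat Z,\qquad\text{so that}\qquad K(Z)(B)=\Map(C^B,\hat Z).
$$
For $B\neq\emptyset$, a family in $\cM K(Z)(B)$ amounts to its component $x_\emptyset$, so $K(Z)(B)\to\cM K(Z)(B)$ is a homeomorphism. Consequently, $K(p)$ is Reedy trivial for every acyclic Serre fibration $p$.

\vspace{5pt}
\noindent\textbf{The condition is necessary.} We may assume that $C\neq\emptyset$. Let $Y=C\times[0,1]/C\times\{1\}$, and let $g\colon C\to Y$ be the inclusion of the base. Choose an acyclic Serre fibration $p\colon X\to Y$ with $X$ a cell complex. Both spaces are contractible, so $p$ is a homotopy equivalence. Thus the Reedy trivial map $K(p)$ is also a componentwise homotopy equivalence. It is an acyclic fibration in a model structure as in $(i)$, and, by Theorem~\ref{t:cof}, in one as in $(ii)$.

The point $g\in K(Y)(1)$ defines a map $P\circ F_1\to K(Y)$. The pullback of $K(p)$ along it is a weak equivalence, so in arity one its image meets the path component of the generator. This component lies in the summand $P(1)\times Q(1)$ of $(P\circ F_1)(1)$. A point $(\rho,\theta)$ of this summand is sent to the map $c\mapsto g(\theta\circ_1c)$. Hence there is a $\theta$ in the path component of the unit for which this map lifts to $X$. The lift takes values in the open subset $V=p^{-1}(C\times[0,1))$, and the composite $C\to V\to C\times[0,1)\to C$ is the action of $\theta$. The space $V$ is cofibrant by Lemma~\ref{l:open}.
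\end{proof}

\begin{expl}
Condition~\eqref{star} holds, with $\theta$ the unit, whenever $Q(0)$ is cofibrant. The operad $Q_Z$ of Example~\ref{e:finite} satisfies it only if $Z$ is cofibrant. The endomorphism operad of $Z$ satisfies it as soon as $Z$ has the homotopy type of a CW-complex. Now let $Z$ be the cone on a convergent sequence with its limit. It is contractible, and it is not cofibrant since it is not locally connected. So existence depends on the action of $Q(1)$, and not only on the space $Q(0)$.
\end{expl}

\subsection{Fibrant replacement and the connection between the model structures}\label{ss:connection}

For a bimodule $M$, consider the cosimplicial bimodule $X^n=(RU)^{n+1}M$, coaugmented by $M$. We define
$$
M^f\subset\prod_{n\geq0}\Map(\Delta^n,X^n)
$$
as the sub-bimodule of families $\{x_n\}$ which commute with the cofaces. No condition is imposed on the codegeneracies.

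\begin{pro}\label{p:fibrant}
For any operads $P$ and $Q$, the bimodule $M^f$ is Reedy fibrant, and the natural map $M\to M^f$ is a componentwise homotopy equivalence.
\end{pro}

\begin{proof}
The matching map of a bimodule $RX$ is the projection of the product~\eqref{eq:R} onto the factors with $S\neq B$, so it is a Serre fibration. Matching objects commute with limits and with $\Map(\Delta^n,-)$. Hence the matching map of $M^f$ is the totalization, with respect to cofaces, of a levelwise Serre fibration. Such a totalization is a Serre fibration: one constructs lifts by induction on $n$, using the cofibrations $\partial\Delta^n\to\Delta^n$.

The counit of the adjunction gives maps $s\colon UX^n\to UX^{n-1}$ with $sd^0=id$ and $sd^{i+1}=d^is$, where $X^{-1}=M$. In barycentric coordinates, put $H_t(x)_n(u)=s\,x_{n+1}(t,(1-t)u)$. These identities show that $H_t(x)\in M^f$, that $H_0(x)=x$, and that $H_1(x)$ is the image of $sx_0\in M$. The map $x\mapsto sx_0$ is a retraction of $M\to M^f$, so it is a homotopy inverse.
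\end{proof}

\begin{thm}\label{t:connection}
Assume that $Q$ satisfies~\eqref{star}.

(a) One has $\Sigma\Bimod^h_{P\,;\,Q}(M,N)\simeq\Lambda\Bimod^h_{P\,;\,Q}(M,N)$ for all bimodules $M$, $N$. The identity $\Sigma\Bimod_{P\,;\,Q}\to\Lambda\Bimod_{P\,;\,Q}$ is a left Quillen equivalence if and only if $C$ is cofibrant.

(b) The category $\Lambda\Bimod_{P\,;\,Q}$ is right proper. It is left proper relative to a class of objects if and only if $\Sigma\Bimod_{P\,;\,Q}$ is so.

(c) Let $\phi_1\colon P\to P'$ and $\phi_2\colon Q\to Q'$ be maps of operads, with $\phi_2$ a homeomorphism in arity zero. Then $(\phi_!,\phi^*)$ is a Quillen adjunction of the Reedy model categories. It is a Quillen equivalence if and only if the conditions of Theorem~\ref{t:ext} hold.
\end{thm}

\begin{proof}
Derived mapping spaces depend only on the weak equivalences~\cite{DK}. If $C$ is cofibrant, Reedy fibrations are componentwise fibrations by Lemma~\ref{l:tower}(b), so the identity is a Quillen equivalence. Conversely, if the identity is left Quillen, then $K(p)$ is componentwise surjective for a cofibrant replacement $p\colon X\to C$. In arity one this gives a section of $p$, so $C$ is cofibrant.

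Part (b) is Lemma~\ref{l:indep}. In (c), the operad $Q'$ satisfies~\eqref{star}, and $\phi^*$ preserves matching objects, so it is right Quillen. As it preserves all weak equivalences, it is a Quillen equivalence, for either model structure, if and only if it induces an equivalence of localizations.
\end{proof}

\subsection{Left properness over Reedy cofibrant operads}\label{ss:reedyproper}

We denote by $\gamma_0\colon P(0)\to M(0)$ the arity zero part of the left action on a bimodule.

\begin{thm}\label{t:relative}
Let $P$ and $Q$ be operads such that $P_{>0}$ is projectively cofibrant. Then $\Sigma\Bimod_{P\,;\,Q}$ is left proper relative to the class of all bimodules for which $\gamma_0$ is an NDR inclusion. So is $\Lambda\Bimod_{P\,;\,Q}$ when it exists.
\end{thm}

\begin{proof}
If $M$ is in this class, then $P(0)\to M^B$ is an NDR inclusion. By Lemma~\ref{l:fold} and Corollary~\ref{c:tests}(a), it is enough to show that the functors~\eqref{eq:functor} preserve weak equivalences between $P$-algebras $A$ for which $\gamma_0\colon P(0)\to A$ is an NDR inclusion.

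A right $P$-module with an action of $\Sigma_n$ is a bimodule whose left-acting operad is a group concentrated in arity one. For $n\geq1$, the restriction of $P[n]$ to $P_{>0}$ is $P_{>0}[n]$, which is projectively cofibrant by Proposition~\ref{p:shift}. By Theorem~\ref{t:cof}, the $P$-module $P[n]$ is therefore a retract of a cell complex built from the maps $\Sigma_n\times\big((\partial F_m\to F_m)\pp i_k\big)$, where now $F_m=P^{\otimes m}$.

The inclusion $\partial F_m\to F_m$ is the $m$-fold pushout-product of the inclusion $P(0)\to P$, which $-\circ_PA$ sends to $\gamma_0$. Thus \eqref{eq:functor} is naturally a retract of a complex built from the NDR inclusions $Z^n\times(\gamma_0^{\pp m}\pp i_k)$. Their sources and targets preserve our weak equivalences, by Lemma~\ref{l:glue}(a) and induction on $m$. Another application of Lemma~\ref{l:glue} gives the projective case. The Reedy case follows from Theorem~\ref{t:connection}(b).
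\end{proof}

The condition on $\gamma_0$ cannot be dropped. The reduced Fulton--MacPherson operad $FM_d$ is Reedy cofibrant~\cite{Sa,DT}, and yet the following holds.

\begin{thm}\label{t:FM}
Let $P=FM_d$ with $d\geq2$. Then $\Alg_P$ is not left proper, and neither is $\Sigma\Bimod_{P\,;\,Q}$, for any operad~$Q$.
\end{thm}

\begin{proof}
Let $A$ be the abelian group $\bigoplus_{\nu\in\NN}\ZZ e_\nu$, topologized as a subspace of the product $\ZZ^\NN$. Let $A^\delta$ be the same group with the discrete topology. Both are $P$-algebras through $P\to\Com$. The map $A^\delta\to A$ is a weak equivalence, because $A$ is totally disconnected. The space $P_A(1)$ is a natural summand of $A\sqcup P\circ*$. By Theorem~\ref{t:criterion}, it suffices to prove that $P_{A^\delta}(1)\to P_A(1)$ is not a weak equivalence.

\vspace{5pt}
\noindent\textbf{Invariants of $P_A(1)$.} Points of $P_A(1)$ are classes $[p;a_1,\dots,a_m]$, with $p\in P(\{0,1,\dots,m\})$ and $a_i=\sum_\nu a_{i,\nu}e_\nu\in A$. Let $\delta_i(p)\in S^{d-1}$ be the direction from the point $0$ to the point $i$. Let $G$ be the realization of a simplicial abelian group of type $K(\ZZ,d-1)$, and let $\eta\colon S^{d-1}\to G$ represent a generator. Put
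$$
\Theta_\nu[p;a_1,\dots,a_m]=\sum_{i=1}^ma_{i,\nu}\,\eta(\delta_i(p))\in G.
$$
In a composite $p\circ_iq$ with $i\neq0$, all points of $q$ have the direction $\delta_i(p)$, and the other directions are unchanged. This includes the case where $q$ has arity zero. So $\Theta_\nu\colon P_A(1)\to G$ is well defined and continuous. For $A^\delta$, the same formulas define a continuous map to the CW-complex $\mathrm{colim}_N\,G^N$. Hence, for any map $\sigma\colon S^{d-1}\to P_{A^\delta}(1)$, almost all the maps $\Theta_\nu\sigma$ are zero.

\vspace{5pt}
\noindent\textbf{A sphere on which all invariants are essential.} Let the point $1$ run over a small sphere around the point $0$, while the point $2$ stays fixed far away. This gives $g\colon S^{d-1}\to P(\{0,1,2\})$ such that $\delta_1g$ has degree one and $\delta_2g$ has degree zero. Since $P(3)$ is path connected, we may deform $g$ so that it sends the base point to a composite in which $1$ and $2$ are the inputs of the upper operation. Consider
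$$
\psi\colon S^{d-1}\times A\longrightarrow P_A(1),\qquad\psi(v,a)=[g(v);a,-a].
$$
If $v$ is the base point or $a=0$, then $\psi(v,a)$ is the class of the unique point of $P(1)$. The subspace $L=\{0,e_0,e_1,\dots\}$ of $A$ is the one-point compactification of $\NN$. So $\psi$ induces a map on $S^{d-1}\wedge L$, which is the one-point compactification of $\mathbb{R}^{d-1}\times\NN$. We precompose it with the collapse map of an open embedding $\mathbb{R}^{d-1}\times\NN\to S^{d-1}$, and obtain $\sigma\colon S^{d-1}\to P_A(1)$. Up to sign, $\Theta_\nu\sigma$ represents the class of $\eta\delta_1g-\eta\delta_2g$, which is a generator, for every $\nu$. Therefore $\sigma$ does not lift to $P_{A^\delta}(1)$ up to homotopy.
\end{proof}

\subsection{The subcategory of reduced bimodules}\label{ss:reduced}

For reduced operads $P$ and $Q$, let $\Lambda_*\Bimod_{P\,;\,Q}$ be the full subcategory of reduced bimodules. Its left properness for a Reedy cofibrant operad $P=Q$ was announced in a preprint version of~\cite{DT}. The relative statement is proved in \cite[Section~3.4]{DFT}.

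\begin{thm}\label{t:reduced}
Let $P$ and $Q$ be any reduced operads.
\begin{itemize}[leftmargin=22pt,itemsep=3pt]
\item[$(i)$] \textbf{Reedy model structure.} The category $\Lambda_*\Bimod_{P\,;\,Q}$ is a right proper cofibrantly generated model category, with the three classes of maps inherited from $\Lambda\Bimod_{P\,;\,Q}$.
\item[$(ii)$] \textbf{Left properness.} It is left proper if $P$ is Reedy cofibrant or is one of $\Com$, $\Ass$, $\cB_1$. It is not left proper if $P=\cB_d$ with $d\geq2$.
\item[$(iii)$] \textbf{Extension/restriction.} Maps of reduced operads $\phi_1\colon P\to P'$ and $\phi_2\colon Q\to Q'$ induce a Quillen equivalence $\Lambda_*\Bimod_{P\,;\,Q}\rightleftarrows\Lambda_*\Bimod_{P'\,;\,Q'}$ if and only if they are weak equivalences.
\end{itemize}
\end{thm}

\begin{proof}
$(i)$ The functor $M\mapsto M(0)$ to $P$-algebras preserves limits and colimits, and the point is both the initial and the terminal $P$-algebra. So reduced bimodules are closed under limits and colimits. The maps of $I$ and $J$ with $m\geq1$ are isomorphisms in arity zero, and $\mu_\emptyset(f)$ is a homeomorphism for any map $f$ of reduced bimodules. Hence the small object argument for these maps gives both factorizations within the subcategory. As generators we take their pushouts along the collapse of the arity zero component. The other axioms and right properness are inherited.

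$(ii)$ For a reduced bimodule, $\gamma_0$ is a homeomorphism. The positive statements thus follow from Theorems~\ref{t:relative}, \ref{t:proper} and~\ref{t:connection}(b). A reduced bimodule $L$ has a unique extension $L\to L^+$ by the cell of $I$ with $m=1$ and $k=0$. By Lemma~\ref{l:U}, one has $UL^+=UL\sqcup P\circ Q_{>0}$. So $L^+(2)$ has the natural summand $P_L(1)(1)\times Q(1)$, and the proof of Theorem~\ref{t:discs} applies.

$(iii)$ Let $\psi=(\phi_1,(\phi_2)_{>0})$. By~\eqref{eq:R}, the canonical map $\phi^*R\to R\psi^*$ is an isomorphism. Passing to left adjoints, we get $\psi_!U\cong U\phi_!$, compatibly with the units. In arity zero, $\psi_!$ is the extension of algebras along $\phi_1$, which preserves initial objects. So $\phi_!$ preserves reduced bimodules, and we have a Quillen adjunction. It is a Quillen equivalence if and only if $UM\to\psi^*\psi_!UM$ is a weak equivalence for every cofibrant reduced $M$.

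Such a $UM$ is a retract of a cell complex whose cells have positive arities. Let $X$ be a finite sum of modules $F_m^{>0}$ with $m\geq1$. Then $X(0)=\emptyset$, and~\eqref{eq:free} becomes
$$
(P\circ X)(B)=\coprod_\pi P(\pi)\times\prod_{b\in\pi}X(b).
$$
If $\phi_1$ and $\phi_2$ are weak equivalences, the map of initial bimodules is therefore $\NN_{>0}$-robust, and Proposition~\ref{p:robust} applies. Conversely, take $M=L^+$ with $L$ initial. Then $UM=P\circ Q_{>0}$ has the summands $P(1)\times Q(n)$ and $P(n)\times Q(1)^n$ for all $n\geq1$. If the unit is a weak equivalence on $M$, then so are $\phi_1$ and $\phi_2$.
\end{proof}

\section{The model categories of $O$ infinitesimal bimodules}\label{s:ibimod}

Infinitesimal bimodules over $O$ are continuous contravariant functors on the category $\cI_O$ of finite sets with
$$
\cI_O(T,B)=\coprod_{\alpha\colon T_+\to B_+}\ \prod_{b\in B_+}O(\alpha^{-1}(b)),
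$$
where $B_+$ is $B$ with a base point added and $\alpha$ is pointed; see \cite[Proposition~4.9]{AT} and \cite[Section~4.1.1]{DFT}. Over the points of $B$, the labels of a composite are computed as in $\cA_O$. In this section, $F_B=\cI_O(-,B)$ and $C=O(0)$.

\subsection{The projective model category}

\begin{thm}\label{t:iproj}
The category $\Sigma\Ibimod_O$ is proper for every operad $O$. A map of operads $\phi\colon O\to O'$ induces a Quillen equivalence $\Sigma\Ibimod_O\rightleftarrows\Sigma\Ibimod_{O'}$ if and only if it is a weak equivalence.
\end{thm}

\begin{proof}
We apply Corollary~\ref{c:tests} to a colored operad with only unary operations. Coproducts are componentwise, so all weak equivalences are robust. The adjunction is a Quillen equivalence if and only if all the maps $\cI_O(T,B)\to\cI_{O'}(T,B)$ are weak equivalences. This holds if $\phi$ is one. The converse follows from $\cI_O(T,\emptyset)=O(T_+)$ and $\cI_O(\emptyset,[1])=O(1)\times O(0)$.
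\end{proof}

\subsection{The Reedy model category}

We define the support of a morphism $T\to B$ as $\alpha(T)\cap B$. The morphisms $\iota_{S,c}$ and the endomorphisms in $O(1)^B$ are defined as before, with the unit as label over the base point. Then~\eqref{eq:factor} holds for $\cI_{O_{>0}}\subset\cI_O$, and so do the relations $\iota_{S,c}\,\iota_{S',c'}=\iota_{S',(c,c')}$ and $\gamma\,\iota_{S,c}=\iota_{S,\gamma c}$ for $\gamma\in O(1)^{B\setminus S}$. Matching objects, Reedy fibrations and $M^f$ are thus given by the same formulas as for bimodules.

\begin{thm}\label{t:ireedy}
For any operad $O$, a map of infinitesimal bimodules is a Reedy cofibration if and only if it is a cofibration in $\Sigma\Ibimod_{O_{>0}}$. A model structure with componentwise weak equivalences and with these cofibrations, or with the Reedy fibrations as fibrations, exists if and only if $O$ satisfies~\eqref{star}. In that case the resulting model category $\Lambda\Ibimod_O$ has the following properties.

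(a) It is proper and cofibrantly generated, and $M\mapsto M^f$ is a fibrant replacement functor.

(b) It has the same derived mapping spaces as $\Sigma\Ibimod_O$. The identity $\Sigma\Ibimod_O\to\Lambda\Ibimod_O$ is a left Quillen equivalence if and only if $O(0)$ is cofibrant.

(c) A map $O\to O'$ which is a homeomorphism in arity zero induces a Quillen equivalence of Reedy model categories if and only if it is a weak equivalence.
\end{thm}

\begin{proof}
Apart from the construction and use of $K(Z)$, Sections~\ref{ss:matching}--\ref{ss:connection} involve the category $\cA_Q$ only through~\eqref{eq:factor} and the two relations above. These arguments therefore apply to $\cI_O$, with the functor $P\circ-$ omitted.

To define $K(Z)$, note that $B\mapsto C^B$ is a covariant functor on $\cI_O$: a morphism discards the coordinates sent to the base point and applies its labels to the others. We put $K(Z)(B)=\Map(C^B,Z)$. Its matching maps are again homeomorphisms for $B\neq\emptyset$. The generator of $F_1$ lies in the summand $O(1)\times O(1)$ of $F_1(1)$ indexed by the identity. The map $F_1\to K(Y)$ defined by $g$ sends a point of this summand with label $\theta$ over $1$ to $c\mapsto g(\theta\circ_1c)$. So the proofs of necessity in Theorems~\ref{t:reedy} and~\ref{t:connection}(a) apply too. Properness and (c) follow from Theorem~\ref{t:iproj}, as in Theorem~\ref{t:connection}.
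\end{proof}

\section{Truncated (infinitesimal) bimodules}

Let $r\geq1$. The $r$-truncated right modules and infinitesimal bimodules are the diagrams on the full subcategories of $\cA_Q$ and $\cI_O$ formed by sets with at most $r$ elements. The $r$-truncated bimodules are the $P$-algebras in truncated right modules. In arity $B$, formulas~\eqref{eq:main}, \eqref{eq:factor}, \eqref{eq:R} and Construction~\ref{c:fold} involve the modules only in arities $\leq|B|$. The proofs of the three preceding sections thus apply to truncated objects once the generators $F_m$ are restricted to $m\leq r$.

This restriction changes the statements as follows. In Theorem~\ref{t:criterion} one takes $m\leq r$. In Theorem~\ref{t:ext} one takes $\deg h\leq r$. The condition on $\phi_2$ in Theorem~\ref{t:ext} and Corollary~\ref{c:ext}, and the conditions on $\phi_1$, $\phi_2$ in Theorem~\ref{t:reduced}$(iii)$, concern arities $\leq r$ only. The conditions on the map $O\to O'$ in Theorems~\ref{t:iproj} and~\ref{t:ireedy}(c) concern arities $\leq r+1$. The counterexamples for the little discs operads require $r\geq2$. The other statements, including the existence criterion~\eqref{star}, are unchanged.

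\appendix
\section{Homotopy theory of non-cofibrant spaces}

The first lemma is classical for spaces with closed points; compare \cite[Appendix~A]{DI}. We check that no separation axiom is needed.

\begin{lmm}\label{l:glue}
(a) An objectwise weak equivalence between two diagrams of the form $Y\leftarrow X\to Z$, in both of which $X\to Z$ is an NDR inclusion, induces a weak equivalence of pushouts.

(b) An objectwise weak equivalence between two transfinite sequences of NDR inclusions, continuous at limit ordinals, induces a weak equivalence of colimits.
\end{lmm}

\begin{proof}
(a) The pushouts are naturally homotopy equivalent to the double mapping cylinders. Each cylinder is the union of two open sets, which deformation retract to $Y$ and $Z$ and whose intersection is equivalent to $X$. A map of such triads which is a weak equivalence on both pieces and on their intersection is a weak equivalence \cite[Section~10.7]{Ma}.

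(b) Each $X_\alpha$ is a closed subspace of the colimit $X$, and it suffices to show that a compact subset $K\subset X$ lies in one of them. If it does not, there are $\alpha_1<\alpha_2<\cdots$ and points $x_i\in K\cap(X_{\alpha_i+1}\setminus X_{\alpha_i})$. Choose a function $u_i\colon X_{\alpha_i+1}\to[0,1]$ with zero set $X_{\alpha_i}$, and let $S_i$ be its level set through $x_i$. The set $T_n=\bigcup_{i\geq n}S_i$ meets each $X_{\alpha_j}$ in a finite union of closed sets. So it is closed in $\mathrm{colim}_jX_{\alpha_j}$, hence in $X$. The sets $K\cap T_n$ are closed in $K$, non-empty and decreasing, and their intersection is empty. This contradicts compactness.
\end{proof}

\begin{lmm}\label{l:open}
An open subset $V$ of a cell complex $X$ is cofibrant.
\end{lmm}

\begin{proof}
Write $X=\mathrm{colim}\,X_\alpha$, with one cell attached at each step. A quotient map restricts to a quotient map over an open subset. So $V$ is the colimit of the spaces $V\cap X_\alpha$, and each step is a pushout of $W\cap S^{k-1}\to W$ for some open set $W\subset D^k$. This is the inclusion of the boundary in a smooth manifold, hence of a subcomplex in a triangulation.
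\end{proof}

\begin{lmm}\label{l:deform}
Let a topological monoid $\Gamma$ act on a space $Z$ on the left. Suppose that the action of some $\gamma\in\Gamma$ in the path component of the unit factors through a cofibrant space. Let $p\colon X\to Y$ be an acyclic Serre fibration, and let $N\to\Map(Z,Y)$ be a map of right $\Gamma$-spaces. Then the projection
$$
q\colon N'=N\times_{\Map(Z,Y)}\Map(Z,X)\longrightarrow N
$$
is a weak equivalence.
\end{lmm}

\begin{proof}
Write the action of $\gamma$ as $ba$, where $a\colon Z\to K$ and $b\colon K\to Z$, with $K$ cofibrant. Consider a square $(u\colon S^{k-1}\to N',\ v\colon D^k\to N)$ from $i_k$ to $q$. It gives compatible maps $S^{k-1}\times Z\to X$ and $D^k\times Z\to Y$. After precomposition with $b$, these form a lifting problem of the cofibration $i_k\times K$ against $p$. Let $w\colon D^k\times K\to X$ be a solution. Then $v\gamma$ and $w\circ(id\times a)$ define a map $D^k\to N'$ which fills the square $(u\gamma,v\gamma)$.

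A path from the unit to $\gamma$ gives a homotopy of squares $(u_t,v_t)$ from $(u,v)$ to $(u\gamma,v\gamma)$. Extend $u_t$ to a homotopy $\ell_t\colon D^k\to N'$ ending at the filler. The homotopies $q\ell_t$ and $v_t$ agree on $S^{k-1}$ and at $t=1$. Therefore $\ell_0$ extends $u$, and $q\ell_0$ is homotopic to $v$ relative to $S^{k-1}$. Since this holds for all $k\geq0$ and all squares, $q$ is a weak equivalence.
\end{proof}

\end{document}
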